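# Hilbert modular surfaces with infinitely many Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the second Lyapunov exponent takes infinitely many values on the Kobayashi geodesics of a single Hilbert modular surface. This holds for $\mathbb Q(\sqrt3)$ and for at least $5/24$ of all real quadratic fields, and it answers a question of Möller and Torres-Teigell for these fields. The main tool is an exact formula for the Lyapunov exponents of Gothic Teichmüller curves in terms of the newform of weight four and level six.

**Contents.** 1. Introduction. 2. Gothic curves as Kobayashi geodesics. 3. Eisenstein series and divisor sums. 4. A congruence with class numbers. 5. Volumes and Lyapunov exponents over a fixed field. Appendix: Tables of invariants.

## 1. Introduction

Let $K$ be a real quadratic field. A Hilbert modular surface for $K$ is a quotient $\Gamma\backslash\mathbb H^2$, where $\Gamma\subset \mathrm{SL}_2(K)$ is commensurable with $\mathrm{SL}_2(\mathcal O_K)$. An irreducible algebraic curve $C$ on such a surface is a *Kobayashi geodesic* if it is the image of a holomorphic graph $z\mapsto(z,\varphi(z))$. Its basic invariant is the second Lyapunov exponent
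$$\lambda_2(C)=\int_C\omega_2\Big/\int_C\omega_1,$$
where $\omega_1,\omega_2$ are the hyperbolic area forms of the two factors. Modular curves have $\lambda_2=1$. The Weierstrass Teichmüller curves in genus two, three and four have $\lambda_2=1/3$, $1/5$ and $1/7$.

Möller [Mö, Problem 5.2] asked which values occur on a given surface; see also [MZ, Section 1]. Möller and Torres-Teigell [MT] computed $\lambda_2$ for the Gothic Teichmüller curves of McMullen, Mukamel and Wright [MMW]. They obtained infinitely many values as the surface varies. They left open whether the set of values on a *fixed* Hilbert modular surface is finite or infinite.

**Theorem 1.1.** *Let $K$ be a real quadratic field of discriminant $D$ in which neither $2$ nor $3$ is inert. Suppose that the class number of $\mathbb Q(\sqrt{-3D})$ is prime to $3$, or that the numerator of $\zeta_K(-1)$ is prime to $5$. Then on every Hilbert modular surface for $K$ the set*
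$$\{\lambda_2(C): C\text{ a Kobayashi geodesic}\}$$
*is infinite. It accumulates at $3/13$ from above and from below.*

*Ordered by discriminant, the fields satisfying these hypotheses have lower density at least $5/24$ among all real quadratic fields.*

The first examples are $\mathbb Q(\sqrt3)$, $\mathbb Q(\sqrt6)$, $\mathbb Q(\sqrt7)$, $\mathbb Q(\sqrt{33})$ and $\mathbb Q(\sqrt{10})$.

The geodesics come from the Gothic curves $G_{f^2D}$ with $D$ fixed and the conductor $f$ varying. To state the formula for their exponents, we fix the following notation for the whole paper. The number $D>1$ is a fundamental discriminant, $K=\mathbb Q(\sqrt D)$, and $\epsilon=\left(\frac D\cdot\right)$ is the character of $K$. We assume that $2$ and $3$ are not inert, so that the number
$$k=(1+\epsilon(2))(1+\epsilon(3))$$
of ideals of norm $6$ in $\mathcal O_K$ is non-zero. For a non-square $\Delta>0$ put
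$$S(\Delta)=\sum_{\substack{e\in\mathbb Z,\ e^2<\Delta\\ e^2\equiv\Delta\ (24)}}\sigma_1\Big(\frac{\Delta-e^2}{24}\Big),\qquad\text{and let}\qquad c(D)=6\,\zeta_K(-1)-\frac5k\,S(D).$$
Let
$$g=\big(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\big)^2=\sum_{n\ge1}a_nq^n=q-2q^2-3q^3+4q^4+6q^5+6q^6-16q^7+\cdots$$
be the newform spanning $S_4(\Gamma_0(6))$. Define multiplicative functions $u$ and $v$ on the positive integers prime to $6$ by
$$\sum_{j\ge0}u(p^j)x^j=\frac{1-\epsilon(p)px}{1-p^3x},\qquad \sum_{j\ge0}v(p^j)x^j=\frac{(1-x)(1-\epsilon(p)px)}{1-a_px+p^3x^2}.\tag{1}$$
In particular $u(p)=p^3-\epsilon(p)p$ and $v(p)=a_p-\epsilon(p)p-1$.

**Theorem 1.2.** *Let $f$ be prime to $6$ and let $\mathfrak b$ be an ideal of norm $6$ in the order of discriminant $f^2D$. The Gothic curve $G=G_{f^2D}(\mathfrak b)$ satisfies*
$$-\chi(G)=\frac{39\,\zeta_K(-1)\,u(f)+c(D)\,v(f)}{15},\qquad \lambda_2(G)=\frac{9\,\zeta_K(-1)\,u(f)+c(D)\,v(f)}{39\,\zeta_K(-1)\,u(f)+c(D)\,v(f)}.$$

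We do not assume that $G$ is irreducible. Here $\lambda_2(G)$ is the average over its components, weighted by area. The single number $c(D)$ thus decides whether these exponents vary with $f$. When they do, they follow the Hecke eigenvalues of $g$.

**Corollary 1.3.** *Suppose $c(D)\neq0$. As $p$ runs through the primes $p\ge5$, the numbers*
$$p^{3/2}\Big(\lambda_2\big(G_{p^2D}(\mathfrak b)\big)-\frac3{13}\Big)$$
*are equidistributed for the semicircle law centered at $0$ with radius $20\,|c(D)|/(507\,\zeta_K(-1))$.*

The argument does not settle the question for every field. It gives nothing when $c(D)=0$. It also does not apply when $2$ or $3$ is inert, as for $\mathbb Q(\sqrt2)$ and $\mathbb Q(\sqrt5)$. For the inert fields, every Gothic curve tabulated in [MT] has exponent exactly $3/13$, so other curves are probably needed.

The proof has three steps. The geometric input is the formula of [MT], which expresses $\lambda_2(G)$ through the sums $S(\Delta)$ (Section 2). There these sums are estimated by the circle method for fundamental discriminants. The first step is to evaluate them exactly along the square class of $D$, by restricting a Hilbert–Eisenstein series to the diagonal (Section 3). This is Siegel's method, as presented by Zagier [Za]. Restrictions of this kind with level structure occur in the work of Gross, Kohnen and Zagier [GKZ].

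The second step is to show that $c(D)\ne0$, by a congruence modulo $3$ with a class number (Section 4). Combining such a congruence with the Davenport–Heilbronn theorem is an idea used by James [Ja], Kohnen [Ko] and Vatsal [Va] for central values of $L$-functions.

The third step passes from averages to irreducible curves (Section 5). It uses the equidistribution theorem of Eskin, Mirzakhani and Mohammadi [EMM], which [MT] applies to find the exponent of the whole Gothic locus.

## 2. Gothic curves as Kobayashi geodesics

This section collects the facts about Gothic curves that we need. We first note that the question depends only on the field.

**Lemma 2.1.** *The set of values of $\lambda_2$ on Kobayashi geodesics is the same for all Hilbert modular surfaces for $K$.*

*Proof.* Let $C\subset\Gamma\backslash\mathbb H^2$ be the image of the graph of $\varphi$. The stabilizer $\Lambda\subset\Gamma$ of this graph acts on the first factor as a lattice. The exponent $\lambda_2(C)$ is the average of $\|d\varphi\|^2$ over $\Lambda\backslash\mathbb H$, where the norm is taken in the hyperbolic metrics.

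If $\Gamma'$ is commensurable with $\Gamma$, then $\Lambda\cap\Gamma'$ has finite index in $\Lambda$. The same graph therefore descends to a Kobayashi geodesic in $\Gamma'\backslash\mathbb H^2$, and the average is unchanged. $\square$

### 2.1. The volume formulas

The Gothic locus $\Omega G\subset\Omega\mathcal M_4(2,2,2)$ is a closed irreducible $\mathrm{GL}_2^+(\mathbb R)$-invariant subvariety of dimension four [MMW]. The Jacobian of each $(X,\omega)\in\Omega G$ contains an abelian surface, the Prym variety, with a polarization of type $(1,6)$. The projection from relative to absolute cohomology maps the tangent space of $\Omega G$ isomorphically onto the first cohomology of this surface.

For a non-square discriminant $\Delta$, the forms in $\Omega G$ that are eigenforms for proper real multiplication by $\mathcal O_\Delta$ on the Prym variety give a finite union $G_\Delta$ of Teichmüller curves. It is the union of subcurves $G_\Delta(\mathfrak b)$, indexed by the ideals $\mathfrak b\subset\mathcal O_\Delta$ of norm $6$. Each component of $G_\Delta(\mathfrak b)$ is a Kobayashi geodesic on
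$$X_\Delta(\mathfrak b)=\mathrm{SL}(\mathfrak b\oplus\mathcal O_\Delta^\vee)\backslash\mathbb H^2.$$
Since the real multiplication is proper, different discriminants give different Teichmüller curves.

For $f$ prime to $6$ we have $f^2\equiv1\bmod 24$, so $\mathcal O_{f^2D}$ also has exactly $k$ ideals of norm $6$. Put
$$S^*(f)=\sum_{t\mid f}\mu(t)\,S(f^2D/t^2).\tag{2}$$

**Theorem 2.2** ([MT]). *Let $f$ be prime to $6$, and set*
$$\chi_X=2\,\zeta_K(-1)\,u(f),\qquad \chi_R=-\frac{S^*(f)}{6k}.$$
*Then $G=G_{f^2D}(\mathfrak b)$ is non-empty, and*
$$-\chi(G)=\tfrac32\chi_X+2\chi_R,\qquad \lambda_2(G)=1+\frac{\chi_X}{\chi(G)}.$$

This combines Theorem 1.1, Proposition 4.3, Lemma 7.5 and Proposition 11.3 of [MT]. The number $\chi_X$ is the Euler characteristic of $X_{f^2D}(\mathfrak b)$, since $u(f)=f^3\sum_{r\mid f}\epsilon(r)\mu(r)r^{-2}$. The number $\chi_R$ is the Euler characteristic of the locus of products of elliptic curves with the $(2,3)$-polarization.

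In [MT], the place of $S^*(f)$ is taken by the sum of $a$ over the integer triples $(a,b,c)$ with $a>0>c$ and $b^2-24ac=f^2D$ such that no prime $p\mid f$ satisfies both $p\mid b$ and $p^2\mid c$. For squarefree $t\mid f$, the triples of this discriminant with $t\mid b$ and $t^2\mid c$ contribute $S(f^2D/t^2)$. Inclusion–exclusion therefore gives (2).

### 2.2. Exponents of individual components

The next statement is implicit in the proof of [MT, Theorem 11.2], where it is deduced from [EMM] and [BEW]. We give a direct argument.

**Proposition 2.3.** *There is a constant $\lambda_G$ such that $\lambda_2(C_n)\to\lambda_G$ for every sequence of pairwise distinct components $C_n$ of Gothic curves of non-square discriminant.*

*Proof.* For $(X,\omega)\in\Omega G$, let $\omega'$ be a holomorphic form in the Prym part that has area one and is orthogonal to $\omega$. Put
$$\Phi(X,\omega)=\Big|\frac i2\int_X(\omega')^2\,\frac{\overline\omega}{\omega}\Big|^2\in[0,1].$$
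On a Gothic curve, $\omega'$ is the conjugate eigenform, and the Ahlfors–Rauch variational formula gives $\Phi=\|d\varphi\|^2$. Hence
$$\lambda_2(C_n)=\int\Phi\,d\mu_n,$$
where $\mu_n$ is the invariant probability measure on the closed $\mathrm{SL}_2(\mathbb R)$-orbit over $C_n$. This is the Kontsevich–Forni formula [Fo] for the conjugate local system.

By [EMM, Theorem 2.3], every subsequence of $(\mu_n)$ has a further subsequence converging to the affine probability measure of an affine invariant submanifold $N$. Moreover, $N$ contains all but finitely many of the orbits in that subsequence. Thus $N\subset\Omega G$ and $\dim N\ge3$. The tangent space of $N$ injects into absolute cohomology, and its image is symplectic by [AEM]. So $\dim N=4$, and $N=\Omega G$.

It follows that $\mu_n$ converges to the affine measure $\mu_G$ of $\Omega G$. The function $\Phi$ is bounded. It is continuous away from the self-intersections of $\Omega G$, which form a closed $\mu_G$-null set. The claim follows with $\lambda_G=\int\Phi\,d\mu_G$. $\square$

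## 3. Eisenstein series and divisor sums

The goal of this section is to evaluate $S^*(f)$.

**Proposition 3.1.** *For all $f$ prime to $6$,*
$$\frac{S^*(f)}k=\frac65\,\zeta_K(-1)\,u(f)-\frac15\,c(D)\,v(f).$$

### 3.1. Restriction to the diagonal

In this section $\mathfrak b$ is an ideal of norm $6$ in the maximal order $\mathcal O_K$. It is the product of a prime of norm $2$ and a prime of norm $3$. We write $x\mapsto x'$ for conjugation in $K$, $\mathfrak d=(\sqrt D)$ for the different, and $\sigma(\mathfrak m)=\sum_{\mathfrak a\mid\mathfrak m}N(\mathfrak a)$.

Consider Hecke's Eisenstein series of parallel weight two,
$$E_{\mathfrak b}(z_1,z_2)=\frac{\zeta_K(-1)}4\sum_{(\gamma:\delta)\in\mathbb P^1(K)}\frac{N(\gamma\mathfrak b^{-1}+\delta\mathcal O_K)^2}{(\gamma z_1+\delta)^2(\gamma'z_2+\delta')^2},\tag{3}$$
defined by Hecke summation. We use the following classical facts (see [vdG, Section I.6]). The series is holomorphic. Its constant term at a cusp is the term of (3) belonging to that cusp. Its Fourier expansion is
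$$E_{\mathfrak b}(z_1,z_2)=\frac{\zeta_K(-1)}4+\sum_{\substack{\nu\in\mathfrak b\mathfrak d^{-1}\\ \nu\gg0}}\sigma(\nu\mathfrak d\mathfrak b^{-1})\,e^{2\pi i(\nu z_1+\nu'z_2)}.\tag{4}$$

Let $E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n$.

**Lemma 3.2.** *There is a constant $B_{\mathfrak b}$ such that*
$$E_{\mathfrak b}(\tau,\tau)=\frac{\zeta_K(-1)}{200}\sum_{d\mid6}d^2E_4(d\tau)+B_{\mathfrak b}\,g(\tau).$$

*Proof.* Since $6\in\mathfrak b$, the ideal $\gamma\mathfrak b^{-1}+\delta\mathcal O_K$ does not change when $(\gamma,\delta)$ is multiplied on the right by an element of $\Gamma_0(6)$. Hence $E_{\mathfrak b}(\tau,\tau)\in M_4(\Gamma_0(6))$. As $g$ spans the cusp forms, it suffices to compare constant terms at all cusps.

Let $M\in\mathrm{SL}_2(\mathbb Z)$ have first column $(x,y)^T$. The constant term of $E_{\mathfrak b}(\tau,\tau)|_4M$ comes from $(\gamma:\delta)=(-y:x)$. The ideal $y\mathfrak b^{-1}+x\mathcal O_K$ is the product of the $\mathfrak p^{-1}$ over the primes $\mathfrak p\mid\mathfrak b$ that do not divide $y$. So this constant term is
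$$\frac{\zeta_K(-1)}4\Big(\frac{\gcd(y,6)}6\Big)^2.$$
The constant term of $E_4(d\tau)|_4M$ is $(\gcd(y,d)/d)^4$, and
$$\sum_{d\mid6}d^2\Big(\frac{\gcd(y,d)}d\Big)^4=\prod_{p\mid 6,\ p\mid y}(1+p^2)\prod_{p\mid6,\ p\nmid y}(1+p^{-2})=50\Big(\frac{\gcd(y,6)}6\Big)^2.$$
The constant terms therefore agree. $\square$

### 3.2. Fourier coefficients

Let $s(n)$ be the $n$-th Fourier coefficient of $\frac1k\sum_{\mathfrak b}E_{\mathfrak b}(\tau,\tau)$, where the sum is over all ideals of norm $6$.

**Lemma 3.3.** *For $n$ prime to $6$,*
$$s(n)=\frac1k\sum_{d\mid n}\epsilon(d)\,d\,S(n^2D/d^2).$$

*Proof.* For an integral ideal $\mathfrak m$ we have the identity (see [Za])
$$\sigma(\mathfrak m)=\sum_{d\in\mathbb N,\ d\mid\mathfrak m}\epsilon(d)\,d\,\sigma_1\big(N(\mathfrak m)/d^2\big).\tag{5}$$
Both sides factor over the rational primes. At a ramified prime the identity is immediate. At a split prime and at an inert prime it reads, respectively,
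$$\sigma_1(p^a)\sigma_1(p^b)=\sum_{i=0}^{\min(a,b)}p^i\sigma_1(p^{a+b-2i}),\qquad \sum_{i=0}^ap^{2i}=\sum_{i=0}^a(-p)^i\sigma_1(p^{2a-2i}).$$

The indices of trace $n$ in (4) are the $\nu=\alpha/\sqrt D$ with $\alpha$ in the set
$$A_{\mathfrak b}(n)=\Big\{\alpha=\tfrac12(e+n\sqrt D)\in\mathfrak b\ :\ e\in\mathbb Z,\ e^2<n^2D\Big\}.$$
For these, $\nu\mathfrak d\mathfrak b^{-1}=\alpha\mathfrak b^{-1}$ has norm $(n^2D-e^2)/24$. A positive integer $d$ divides $\alpha\mathfrak b^{-1}$ if and only if $d\mid n$ and $\alpha/d\in A_{\mathfrak b}(n/d)$. Hence (5) gives
$$k\,s(n)=\sum_{d\mid n}\epsilon(d)\,d\ \sum_{\mathfrak b}\ \sum_{\alpha\in A_{\mathfrak b}(n/d)}\sigma_1\big(|N(\alpha)|/6\big).$$

Put $m=n/d$. The number $\alpha=\frac12(e+m\sqrt D)$ is an algebraic integer of norm divisible by $6$ exactly when $e^2\equiv m^2D\bmod24$. Since $m$ is prime to $6$, such an $\alpha$ is divisible by neither $2$ nor $3$. It therefore lies in exactly one prime above $2$ and exactly one prime above $3$, and so in exactly one $\mathfrak b$. The inner double sum is thus $S(m^2D)$. $\square$

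*Proof of Proposition 3.1.* By Lemma 3.2 there is a constant $B$ with
$$s(n)=\tfrac65\,\zeta_K(-1)\,\sigma_3(n)+B\,a_n\qquad\text{for all $n$ prime to $6$.}$$
For $n=1$, Lemma 3.3 gives $s(1)=S(D)/k$. Hence $B=-c(D)/5$.

We now use formal Dirichlet series over the integers prime to $6$. By Lemma 3.3 and (2),
$$\sum_f\frac{S^*(f)}k\,f^{-w}=\prod_{p\ge5}(1-p^{-w})(1-\epsilon(p)p^{1-w})\cdot\sum_ns(n)\,n^{-w}.$$
With $x=p^{-w}$, the Euler factors of $\sum\sigma_3(n)n^{-w}$ and $\sum a_nn^{-w}$ are $(1-x)^{-1}(1-p^3x)^{-1}$ and $(1-a_px+p^3x^2)^{-1}$. Multiplying them by $(1-x)(1-\epsilon(p)px)$ gives the two series in (1). $\square$

## 4. A congruence with class numbers

In this section we show that $c(D)$ is often non-zero. Let $h'$ and $\epsilon'$ be the class number and the character of the imaginary quadratic field $K'=\mathbb Q(\sqrt{-3D})$.

**Theorem 4.1.** *The number $c(D)$ is $3$-integral, and $c(D)\equiv\pm h'\pmod 3$.*

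For $D=12$ we have $\zeta_K(-1)=1/6$ and $S(12)=0$, so $c(12)=1=h'$. For the proof we may therefore assume $D\ne12$. Then $\pm1$ are the only roots of unity in $K'$. We treat the two terms of $c(D)$ separately.

**Lemma 4.2.** *We have $6\,\zeta_K(-1)\equiv(1-\epsilon'(3))\,h'\pmod3$.*

*Proof.* This is a Kummer congruence. In terms of generalized Bernoulli numbers, $\zeta_K(-1)=B_{2,\epsilon}/24$ and $h'=-B_{1,\epsilon'}$. The $3$-adic $L$-function of $\epsilon$ has the values [Wa, Theorem 5.11]
$$L_3(-1,\epsilon)=-(1-3\epsilon(3))\,\tfrac12B_{2,\epsilon},\qquad L_3(0,\epsilon)=(1-\epsilon'(3))\,h'.$$
The character $\epsilon$ is non-trivial and its conductor is not divisible by $9$. So both values are $3$-integral and they are congruent modulo $3$ [Wa, Corollary 5.13]. Since $-\frac12\equiv\frac14\pmod3$, the first value is congruent to $B_{2,\epsilon}/4=6\zeta_K(-1)$. $\square$

Because $3$ is not inert and $D$ is fundamental, either $D\equiv1\bmod3$ or $D\equiv3,6\bmod9$.

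**Lemma 4.3.** *Modulo $3$ we have $S(D)\equiv0$ if $D\equiv3\bmod9$, and $S(D)\equiv kh'$ in the other two cases.*

*Proof.* Let $A_2=\{w\in\mathbb Z^3:w_1+w_2+w_3=0\}$. For $n\ge1$ this lattice has $6\sum_{d\mid n}\left(\frac d3\right)$ vectors with $|w|^2=2n$. Since $d\equiv\left(\frac d3\right)\bmod3$ and $D$ is not a square, we get
$$S(D)\equiv R/6\pmod3,\qquad R=\#\{(e,w)\in\mathbb Z\times A_2: D=e^2+12|w|^2\}.$$
Suppose that $D=e^2+3|w|^2$ with $w\in A_2$. As $|w|^2$ is even, $e\equiv D\bmod2$, and hence $e^2\equiv D\bmod4$. Thus $4$ divides $|w|^2$, which forces $w\in2A_2$. Consequently
$$R=\#\{(e,w)\in\mathbb Z\times A_2: D=e^2+3|w|^2\}.\tag{6}$$

Let $r_3(n)$ be the number of representations of $n$ as a sum of three squares, and let $-D'$ be the discriminant of $K'$. So $D'=3D$ or $D'=D/3$. If $D$ is odd, then $D\equiv1\bmod8$ and $D'\equiv3\bmod8$. If $D$ is even, so is $D'$. Gauss's formula gives $r_3(D')=24h'$ in the first case and $r_3(D')=r_3(D'/4)=12h'$ in the second. In both cases
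$$r_3(D')=12\,(1+\epsilon(2))\,h'.\tag{7}$$
Write $\mathbf 1=(1,1,1)$.

*Case $D\equiv1\bmod3$.* The map $(e,w)\mapsto y=e\mathbf 1+3w$ sends the pairs in (6) injectively to the vectors $y\in\mathbb Z^3$ with $|y|^2=3D$ and $y_1\equiv y_2\equiv y_3\bmod3$.

To see that it is surjective, take such a $y$ and put $e=(y_1+y_2+y_3)/3$ and $\tilde w=y-e\mathbf 1\in A_2$. The coordinates of $\tilde w$ are congruent to each other modulo $3$. If they are not divisible by $3$, then $\pm\tilde w=\mathbf 1+3x$ with $x_1+x_2+x_3=-1$, so that $|\tilde w|^2\equiv6\bmod9$. From $3D=3e^2+|\tilde w|^2$ we then get $e^2\equiv2\bmod3$, which is impossible. Hence $\tilde w\in3A_2$, as required.

As $9\nmid3D$, no coordinate of a vector with $|y|^2=3D$ is divisible by $3$. Exactly two of its eight sign changes have all coordinates congruent modulo $3$. Therefore $R=r_3(3D)/4$. Here $k=2(1+\epsilon(2))$, so (7) gives $R/6=kh'/4\equiv kh'\pmod 3$.

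*Case $D=3D'$.* In (6) we must have $e=3e_0$. The map $(e,w)\mapsto y=e_0\mathbf 1+w$ is a bijection onto the vectors $y\in\mathbb Z^3$ with $|y|^2=D'$ and $3\mid y_1+y_2+y_3$.

If $D'\equiv1\bmod3$, a vector with $|y|^2=D'$ has exactly one coordinate prime to $3$, and so $R=0$. If $D'\equiv2\bmod3$, it has exactly two such coordinates. Changing the sign of the first of them shows that $R=r_3(D')/2$. Here $k=1+\epsilon(2)$, so (7) gives $R/6=kh'$. $\square$

*Proof of Theorem 4.1.* The number $k$ is a power of $2$, and $c(D)\equiv6\zeta_K(-1)+S(D)/k\pmod 3$. The two lemmas give the following residues modulo $3$.

| | $\epsilon'(3)$ | $6\zeta_K(-1)$ | $S(D)/k$ | $c(D)$ |
|---|---|---|---|---|
| $D\equiv1\bmod3$ | $0$ | $h'$ | $h'$ | $-h'$ |
| $D\equiv3\bmod9$ | $-1$ | $2h'$ | $0$ | $-h'$ |
| $D\equiv6\bmod9$ | $1$ | $0$ | $h'$ | $h'$ |

This proves the theorem. $\square$

**Corollary 4.4.** *If $3\nmid h'$, or if $5$ does not divide the numerator of $\zeta_K(-1)$, then $c(D)\neq0$. The real quadratic fields in which $2$ and $3$ are not inert and for which $3\nmid h'$ have lower density at least $5/24$.*

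*Proof.* The first condition suffices by Theorem 4.1. If $c(D)=0$, then $\zeta_K(-1)=5S(D)/(6k)$, and the numerator of this fraction is divisible by $5$. So the second condition suffices too.

A prime $p$ is inert in a proportion $p/(2p+2)$ of the real quadratic fields, independently for $p=2$ and $p=3$. The fields in which neither is inert thus have density $\frac23\cdot\frac58=\frac5{12}$.

Divide these fields into finitely many classes according to $K\otimes\mathbb Q_2$ and $K\otimes\mathbb Q_3$. On each class the ratio $D'/D$ is constant. Up to the single field $\mathbb Q(\sqrt{-3})$, the map $K\mapsto K'$ identifies the class with the set of imaginary quadratic fields having prescribed completions at $2$ and $3$. In such a set, ordered by discriminant, the mean order of the $3$-torsion subgroup of the class group is $2$. This is the theorem of Davenport and Heilbronn [DH], in the version with local conditions given in [BV].

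That order is at least $3$ whenever $3\mid h'$. Hence the fields with $3\nmid h'$ have lower relative density at least $1/2$ in each class. $\square$

## 5. Volumes and Lyapunov exponents over a fixed field

We now combine the preceding sections. Write $\zeta=\zeta_K(-1)$ and $c=c(D)$.

*Proof of Theorem 1.2.* By Proposition 3.1, the quantities in Theorem 2.2 are
$$\chi_X=2\zeta\,u(f),\qquad\chi_R=-\tfrac15\,\zeta\,u(f)+\tfrac1{30}\,c\,v(f).$$
Therefore
$$-\chi(G)=3\zeta\,u(f)-\tfrac25\,\zeta\,u(f)+\tfrac1{15}\,c\,v(f)=\tfrac1{15}\big(39\,\zeta\,u(f)+c\,v(f)\big).$$
Substituting this into $\lambda_2(G)=1+\chi_X/\chi(G)$ gives the second formula. $\square$

For a prime conductor $p\ge5$ the theorem can be rewritten as
$$\lambda_2\big(G_{p^2D}(\mathfrak b)\big)-\frac3{13}=\frac{10}{13}\cdot\frac{c\,\big(a_p-\epsilon(p)p-1\big)}{39\,\zeta\,u(p)+c\,v(p)}.\tag{8}$$
The last denominator equals $-15\,\chi(G_{p^2D}(\mathfrak b))$, so it is positive.

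*Proof of Corollary 1.3.* By Deligne's bound $|a_p|\le2p^{3/2}$, equation (8) gives
$$p^{3/2}\Big(\lambda_2\big(G_{p^2D}(\mathfrak b)\big)-\frac3{13}\Big)=\frac{10\,c}{507\,\zeta}\cdot\frac{a_p}{p^{3/2}}+O(p^{-1/2}).\tag{9}$$
The newform $g$ has squarefree level and trivial character, so it does not have complex multiplication. By the Sato–Tate theorem [BGHT], the numbers $a_p/p^{3/2}$ are equidistributed for the semicircle law on $[-2,2]$. $\square$

*Proof of Theorem 1.1.* Corollary 4.4 gives the density statement and shows that $c\ne0$. For each prime $p\geq 5$ choose an ideal $\mathfrak b$ of norm $6$ in $\mathcal O_{p^2D}$, and write $G^{(p)}=G_{p^2D}(\mathfrak b)$.

The curves $G^{(p)}$ have no components in common. By Proposition 2.3, the exponents of all components of $G^{(p)}$ tend to $\lambda_G$ as $p\to\infty$. Their average tends to $3/13$ by (9). Hence $\lambda_G=3/13$, in agreement with [MT, Theorem 11.2].

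By Corollary 1.3, there are infinitely many $p$ with $\lambda_2(G^{(p)})>3/13$. For each of them some component $C_p$ of $G^{(p)}$ has $\lambda_2(C_p)>3/13$. These numbers converge to $3/13$ without being equal to it, so they form an infinite set that accumulates at $3/13$ from above. The primes with $\lambda_2(G^{(p)})<3/13$ give accumulation from below in the same way.

Each $C_p$ is a Kobayashi geodesic on $X_{p^2D}(\mathfrak b)$, which is a Hilbert modular surface for $K$. By Lemma 2.1, all these exponents occur on every Hilbert modular surface for $K$. $\square$

The hypotheses on the class number and on $\zeta_K(-1)$ entered only through $c(D)\neq0$. The conclusion of Theorem 1.1 thus holds whenever this number is non-zero, and for a given field that is a finite computation.

## Appendix. Tables of invariants

The first table lists the fundamental discriminants $D<100$ for which $2$ and $3$ are not inert. Theorem 1.1 applies to all of them.

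| $D$ | $k$ | $6\zeta_K(-1)$ | $S(D)/k$ | $c(D)$ | $h'$ | $\lambda_2(G_D(\mathfrak b))$ |
|---|---|---|---|---|---|---|
| 12 | 1 | 1 | 0 | 1 | 1 | 1/3 |
| 24 | 1 | 3 | 1 | −2 | 1 | 1/7 |
| 28 | 2 | 4 | 1 | −1 | 4 | 1/5 |
| 33 | 2 | 6 | 1 | 1 | 1 | 1/4 |
| 40 | 2 | 7 | 1 | 2 | 4 | 5/19 |
| 57 | 2 | 14 | 3 | −1 | 1 | 2/9 |
| 60 | 1 | 12 | 2 | 2 | 2 | 1/4 |
| 73 | 4 | 22 | 4 | 2 | 4 | 7/29 |
| 76 | 2 | 19 | 4 | −1 | 4 | 11/49 |
| 88 | 2 | 23 | 5 | −2 | 8 | 13/59 |
| 97 | 4 | 34 | 7 | −1 | 4 | 5/22 |

The second table shows the variation with the conductor for $K=\mathbb Q(\sqrt3)$ and $G=G_{12f^2}$. The rows $f=1$ and $f=5$ agree with the entries for the discriminants $12$ and $300$ in [MT].

| $f$ | $a_f$ | $u(f)$ | $v(f)$ | $S^*(f)$ | $-\chi(G)$ | $\lambda_2(G)$ |
|---|---|---|---|---|---|---|
| 1 | 1 | 1 | 1 | 0 | 1/2 | 1/3 |
| 5 | 6 | 130 | 10 | 24 | 57 | 41/171 |
| 7 | −16 | 350 | −10 | 72 | 151 | 103/453 |
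| 11 | 12 | 1320 | 0 | 264 | 572 | 3/13 |
| 13 | 38 | 2184 | 24 | 432 | 948 | 55/237 |
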